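\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\lgc}[1]{\mathsf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dmd}{\Diamond}
\newcommand{\All}{\mathsf{All}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Hor}{\mathrm{Hor}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{The G\"odel and Intuitionistic Modal $\mu$-Calculi\\ Are Not Recursively Axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Validity in G\"odel modal logic with least and greatest fixed points is shown to be $\Pi^0_1$-complete, over both crisp and fuzzy Kripke frames. These logics are therefore undecidable and have no complete Hilbert, sequent, or cyclic proof system. The lower bound needs only one alternation of strictly positive fixed points. A variant of the argument applies to every logic between the intuitionistic $\mu$-calculus over $\lgc{IK}$ and the linear-time G\"odel $\mu$-calculus.
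\end{abstract}

\section{Introduction}

Common knowledge, termination, fairness, and many other notions studied in modal logic are defined by recursion. Classically, they are treated together in the modal $\mu$-calculus~\cite{Koz83}, and nothing essential is lost in passing to this richer language: it is decidable~\cite{SE89}, and a fixed point axiom and an induction rule suffice to axiomatize it~\cite{Wal00}. Whether recursion is equally harmless in the presence of degrees of truth is a basic question for modal fuzzy logic. For the {\L}ukasiewicz and product modal logics of crisp frames, global consequence already fails to be recursively enumerable~\cite{Vid22}. Of the three fundamental fuzzy logics, this leaves G\"odel logic.

Here the evidence has been encouraging. Metcalfe and Olivetti~\cite{MO11} gave analytic calculi for the box and diamond fragments of the logics $\lgc{GK}$ and $\lgc{GK^F}$ of crisp and fuzzy frames, and proposed a general proof theory of modal fuzzy logics covering stronger systems and richer languages. The full logics have since been axiomatized~\cite{CR15,RV21} and shown to be PSPACE-complete~\cite{CMRR17}. Decidability has been proved for G\"odel description logics~\cite{BDP14} and a G\"odel version of $\lgc{S4}$~\cite{BDF21}. Simple forms of recursion also behave well: G\"odel linear temporal logic is PSPACE-complete and has a complete Hilbert system~\cite{ADFM}. For arbitrary fixed points, Pacheco~\cite{Pac26} has recently given a non-wellfounded labelled calculus over the constructive modal logic $\lgc{CK}$, and described its adaptation to the intuitionistic modal logic $\lgc{IK}$ and to G\"odel modal logic. He asks whether these calculi prove the same theorems as the Hilbert systems with the usual fixed point axioms and rules.

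In this paper, we show that no effective proof system is complete in either the G\"odel or the intuitionistic case. In Section~\ref{s:lower}, we prove that every set of formulas between the intuitionistic $\mu$-calculus $\mu\lgc{IK}$ and the linear-time G\"odel $\mu$-calculus is $\Pi^0_1$-hard. The proof uses only the connectives of intuitionistic logic, one accessibility relation, and one alternation of least and greatest fixed points. For the real-valued logics, these fixed points can be taken to be strictly positive. In Section~\ref{s:upper}, we prove a matching upper bound for the real-valued logics $\mu\lgc{GK}$ and $\mu\lgc{GK^F}$. Thus every refutable formula has a finite, mechanically checkable refutation, while there is no such notion of proof for the valid formulas. The final section compares these results, and the ideas used to obtain them, with earlier work.

\section{G\"odel Modal Logics}

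\subsection{Syntax and Semantics}

Modal formulas $A,B,C,\dots$ are built from variables using $\bot,\top,\land,\lor,\to,\Box,\dmd$, and $\lnot A$ abbreviates $A\to\bot$. For $s,t\in[0,1]$, let $s\to_{\lgc G}t$ be $1$ if $s\le t$ and $t$ otherwise.

A \emph{Kripke model} $K=\langle W,R,V\rangle$ consists of a non-empty set $W$, a map $R\colon W^2\to[0,1]$, and a valuation $V$ assigning a map $W\to[0,1]$ to each variable. It is \emph{crisp} if $R$ takes only the values $0$ and $1$, in which case we treat $R$ as a relation. Each formula $A$ denotes a map $\|A\|\colon W\to[0,1]$. The connectives $\bot,\top,\land,\lor,\to$ are interpreted pointwise by $0,1,\min,\max,\to_{\lgc G}$, and
\[
\|\Box A\|(x)=\inf_{y\in W}\bigl(Rxy\to_{\lgc G}\|A\|(y)\bigr),\qquad
\|\dmd A\|(x)=\sup_{y\in W}\min\bigl(Rxy,\|A\|(y)\bigr).
\]
$A$ is \emph{valid} in $K$ if $\|A\|$ is constantly $1$, and is otherwise \emph{refuted} in $K$. The \emph{successor frame} is the crisp frame on $\N$ in which the only successor of $n$ is $n+1$.

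\subsection{Birelational Models}

An \emph{$\lgc{IK}$-model}~\cite{FS84,Sim94} is a structure $\langle W,\le,R,V\rangle$ where $\le$ is a preorder on $W$, $V$ assigns an upward closed set to each variable, and $R\subseteq W^2$ satisfies two confluence conditions:
\begin{enumerate}[(1)]
\item if $Rxy$ and $x\le x'$, then $Rx'y'$ for some $y'\ge y$;
\item if $Rxy$ and $y\le y'$, then $Rx'y'$ for some $x'\ge x$.
\end{enumerate}
The propositional connectives are interpreted intuitionistically. We have $x\Vdash\Box A$ iff $y\Vdash A$ whenever $x\le x'$ and $Rx'y$, and $x\Vdash\dmd A$ iff $y\Vdash A$ for some $y$ with $Rxy$. The set $\|A\|$ of worlds forcing $A$ is upward closed, and $A$ is valid in the model if $\|A\|=W$.

Given a crisp frame $\langle W,R\rangle$ and a non-empty preorder $L$ of \emph{levels}, a \emph{product model} is an $\lgc{IK}$-model on $W\times L$ in which $(x,u)\le(y,v)$ iff $x=y$ and $u\le v$, and the successors of $(x,u)$ are the pairs $(y,u)$ with $Rxy$. In a product model, both modalities obey their classical truth conditions.

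\section{Adding Fixed Points}

\subsection{Syntax and Semantics}

An occurrence of a subformula is \emph{positive} if it lies in the antecedents of an even number of implications, \emph{negative} otherwise, and \emph{strictly positive} if it lies in no antecedent. As in~\cite{GGS16,Pac26}, we allow the formulas $\mu X.A$ and $\nu X.A$ whenever all free occurrences of the variable $X$ in $A$ are positive. A formula is called \emph{strictly positive} if, in each of its subformulas $\mu X.A$ or $\nu X.A$, all free occurrences of $X$ in $A$ are strictly positive.

In both kinds of model, $\|A\|$ is then a monotone function of the value of $X$, and $\mu X.A$ and $\nu X.A$ denote its least and greatest fixed points. They are the eventual values of the usual ordinal-indexed \emph{approximants}. For $\mu$, these start from $\|\bot\|$, apply the function at successor stages, and take joins at limits; for $\nu$, they are defined dually. We allow approximants and other semantic values to be substituted for variables in formulas. In an $\lgc{IK}$-model:
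\begin{enumerate}
\item[($\star$)] A world that belongs to the $\alpha$th approximant of $\mu X.A$ belongs to the $(\beta+1)$th for some $\beta<\alpha$. A world outside the $\alpha$th approximant of $\nu X.A$ is outside the $(\beta+1)$th for some $\beta<\alpha$.
\end{enumerate}

Let $\mu\lgc{IK}$, $\mu\lgc{GK^F}$, and $\mu\lgc{GK}$ be the sets of formulas valid in all $\lgc{IK}$-models, all Kripke models, and all crisp Kripke models, respectively. Let $\mu\lgc{Lin}$ be the set of formulas valid in all Kripke models on the successor frame with values in $\{0\}\cup\{1/n\mid n\ge1\}$.

\begin{exa}
Fixed points can detect the order type of a set of truth values. On the successor frame, consider
\[
A=\mu X.\nu Y.\bigl((p\lor(p\to\Box X))\land\Box Y\bigr).
\]
Writing $p(m)$ for $\|p\|(m)$, the map $\|A\|$ is the least $g$ such that $g(n)=\inf\{p(m)\mid m\ge n,\ g(m+1)<p(m)\}$ for all $n$. If $g(m+1)<p(m)$, then the same inequality holds for some $m'>m$ with $p(m')<p(m)$. So $A$ is valid if the values of $p$ are well-ordered. Otherwise, a subsequence of these values decreases strictly to some $t<1$, and the constant map $t$ solves the equation. Hence $A$ is valid exactly when the values of $p$ are well-ordered.
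\end{exa}

\subsection{Truth Values and Levels}

We pass between the two semantics by cutting at thresholds that avoid all relevant truth values, as is done for temporal logic in~\cite{ADFM}. The first step is a L\"owenheim--Skolem lemma.

\begin{lem}\label{l:ls}
A formula refuted in a (crisp) Kripke model is refuted in a countable (crisp) Kripke model.
\end{lem}
\begin{proof}
For a sufficiently large regular cardinal $\theta$, take a countable elementary substructure of $H(\theta)$ containing the given model, and let $M$ be its transitive collapse. The image of the model is a countable Kripke model, crisp if the original is, that refutes the formula according to $M$. By induction on formulas, for all valuations in $M$ simultaneously, the values computed in $M$ are correct. Indeed, infima and suprema of sets of reals are absolute. Hence so is each sequence of approximants computed in $M$, and so is the fact that it has become constant.
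\end{proof}

Let $K=\langle W,R,V\rangle$ be a Kripke model and $L$ a dense subset of $(0,1)$. For $g\colon W\to[0,1]$, put $g^L=\{(x,t)\in W\times L\mid t<g(x)\}$. Define a model $K^L$ on $W\times L$ as follows:
\begin{enumerate}[(1)]
\item $(x,t)\le(y,s)$ iff $x=y$ and $s\le t$;
\item the successors of $(x,t)$ are the pairs $(y,t)$ with $t<Rxy$;
\item each variable $p$ denotes $V(p)^L$.
\end{enumerate}
Then $K^L$ is an $\lgc{IK}$-model. If $K$ is crisp, it is a product model whose levels are $L$ in reverse order.

\begin{lem}\label{l:levels}
If $K$ is countable and refutes $A$, then $K^L$ refutes $A$ for some countable dense $L\subseteq(0,1)$.
\end{lem}
\begin{proof}
Fix $W$ and $R$. It suffices to show that for each formula $B$ and valuation $V$ there is a countable set $Z(B,V)\subseteq[0,1]$ such that $B$ denotes $\|B\|^L$ in $K^L$ for every dense $L$ disjoint from $Z(B,V)$. We use induction on $B$.

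The map $g\mapsto g^L$ preserves finite meets and arbitrary joins. It preserves an infinite meet provided that no value of that meet belongs to $L$. Moreover, by density, for $t\in L$ and $r,r'\in[0,1]$,
\[
t<(r\to_{\lgc G}r')\quad\text{iff}\quad \text{for all $s\le t$ in $L$, $s<r$ implies $s<r'$.}
\]
So for the connectives and modalities, we need only add the values of $\|B\|$ to the sets obtained for the immediate subformulas. Suppose that $B$ is $\mu X.C$ or $\nu X.C$. Since $W$ is countable, the monotone sequence of approximants $g_\alpha$ has only countably many distinct members. Let $Z(B,V)$ consist of their values together with the members of all the sets $Z(C,V[X:=g_\alpha])$. By induction on $\alpha$, the $\alpha$th approximant in $K^L$ is then $g_\alpha^L$.
\end{proof}

These two lemmas give the first of the inclusions
\[
\mu\lgc{IK}\ \subseteq\ \mu\lgc{GK^F}\ \subseteq\ \mu\lgc{GK}\ \subseteq\ \mu\lgc{Lin},
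\]
and the others are immediate.

\begin{lem}\label{l:product}
$A\notin\mu\lgc{GK}$ iff $A$ is refuted in a countable product model whose levels form a chain.
\end{lem}
\begin{proof}
The left-to-right direction follows from Lemmas~\ref{l:ls} and~\ref{l:levels}. Conversely, given such a model on $W\times L$, assign positive weights with sum $1$ to the levels. Let $h(S)$ be the total weight of an upward closed set $S\subseteq L$. These sets form a chain, which $h$ embeds into $[0,1]$ preserving all joins and meets, and hence also implication. Give each variable $p$ the value $h(\{u\mid (x,u)\Vdash p\})$ at $x\in W$. By induction on formulas, with an inner induction on approximants, $\|B\|(x)=h(\{u\mid(x,u)\Vdash B\})$ for every $B$.
\end{proof}

\section{The Lower Bound}\label{s:lower}

\subsection{Encoding Periodic Tilings}

The \emph{periodic domino problem} asks, for a finite set $T_0$ and relations $H_0,V_0\subseteq T_0^2$, whether some finite torus can be labelled by $T_0$ so that horizontally adjacent labels are in $H_0$ and vertically adjacent labels are in $V_0$. This problem is $\Sigma^0_1$-complete~\cite{GK72}; see also~\cite{Jea10}.

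We use a version in which the rows are written one after another. A \emph{row system} $\cT$ consists of a finite set $T$, a subset $\End\subseteq T$, and relations $\Hor,\Ver\subseteq T^2$. A \emph{solution of width $N\ge1$} is a map $\tau\colon\N\to T$ such that for all $n$,
\[
(\tau(n),\tau(n+1))\in\Hor,\qquad(\tau(n),\tau(n+N))\in\Ver,\qquad \tau(n)\in\End\ \text{ iff }\ N\mid n+1.
\]
Solvability of row systems is $\Sigma^0_1$-hard. Given $T_0,H_0,V_0$, take $T=T_0\times T_0\times\{0,1\}$, where the second component will remember the first label of the row, and let $\End$ consist of the triples ending in $1$. Let $\Ver$ be $V_0$ on first components, and let $\Hor$ consist of the pairs
\[
((s,s_0,0),(s',s_0,\varepsilon))\ \text{ with }(s,s')\in H_0,\qquad
((s,s_0,1),(s',s',\varepsilon))\ \text{ with }(s,s_0)\in H_0.
\]
A labelled torus clearly gives a solution. Conversely, all rows of a solution after the first close up horizontally, and two of them must coincide, giving a labelled torus.

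Fix a row system $\cT$. We use variables $a,c,d$ and $p_t$ for $t\in T$, and the abbreviations
\[
\begin{array}{rclcrcl}
e&=&\bigvee_{t\in\End}p_t&\quad&\Next_\Box(B)&=&\nu Z.((e\to\Box B)\land(e\lor\Box Z))\\[3pt]
q_t&=&\bigvee_{(t,t')\in\Ver}p_{t'}&&\Next_\dmd(B)&=&\mu Z.((e\to\dmd B)\land(e\lor\dmd Z))\\[3pt]
&&&&\All(B)&=&\nu Z.(B\land(e\lor\Box Z))
\end{array}
\]
where $Z$ is fresh. Suppose that the successor frame is divided into consecutive finite \emph{rows}, with $e$ true at the last position of each row and false elsewhere. Then $\All(B)$ is the conjunction of $B$ over the positions from the present one to the end of its row, and both $\Next_\Box(B)$ and $\Next_\dmd(B)$ evaluate $B$ at the first position of the next row. The same holds in product models over this frame.

The main formulas are as follows:
\begin{align*}
F(X,Y)&=\bigwedge_{t\in T}\Bigl(p_t\to\Next_\Box\bigl(\All(a\lor F_t(X,Y))\bigr)\Bigr)\\
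F_t(X,Y)&=(d\to Y)\land(q_t\lor(d\to X))\land(e\lor\Box\All(d\to X))\\
G(X,Y)&=\mu Z.\Bigl(((Y\to c)\to a)\land\bigl(e\lor((X\to c)\to\dmd Z)\bigr)\Bigr)\\
G^+(X,Y)&=\mu Z.\Bigl((d\to Y)\lor\bigl(a\land((d\to X)\lor e\lor\dmd Z)\bigr)\Bigr)\\[4pt]
D&=\mu X.\nu Y.F(X,Y)\\
U&=\nu X.\mu Y.\Next_\dmd(G(X,Y))\\
U^+&=\nu X.\mu Y.\Next_\dmd(G^+(X,Y)).
\end{align*}
Informally, a position $n$ is linked to the first position of the next row at which the value of $a$ has dropped below the value of $d$ at $n$. A priori, links may merge or miss positions. The formula $D$ is used to say that one cannot follow the links while slipping to the right infinitely often, and $U$ or $U^+$ to say the same for the left. Together, these conditions will force the links eventually to form the columns of a grid.

Let $\Theta$ be the conjunction of the following formulas, for all $t\ne t'$ in $T$:
\begin{gather}
\textstyle\bigvee_{s\in T}p_s,\qquad\lnot(p_t\land p_{t'}),\qquad p_t\to\Box\bigvee_{(t,s)\in\Hor}p_s,\qquad\mu Z.(e\lor\Box Z),\label{e:tiles}\\
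\dmd d\to d,\qquad d\to\All(a),\qquad d\to D.\label{e:d}
\end{gather}
Finally, define
\begin{align*}
\Phi&=\Theta\land(c\to d)\land((d\to c)\to c)\land(\dmd c\to c)\land(U\to c)\\
\Phi^+&=\Theta\land((d\to U^+)\to d)\\
A_\cT&=\bigl(\nu Z.(\Phi\land\dmd\top\land\Box Z)\bigr)\to d\\
A^+_\cT&=\bigl(\nu Z.(\Phi^+\land\dmd\top\land\Box Z)\bigr)\to d.
\end{align*}
Note that $A_\cT^+$ is strictly positive. Both formulas have alternation depth two, since $D$, $U$, and $U^+$ each involve one change between $\mu$ and $\nu$ and contain no variable bound further out.

\begin{thm}\label{t:easy}
If $\cT$ has a solution, then neither $A_\cT$ nor $A^+_\cT$ belongs to $\mu\lgc{Lin}$.
\end{thm}
\begin{proof}
Let $\tau$ be a solution of width $N$, and call $n\bmod N$ the \emph{column} of $n$. We write $B(n)$ for $\|B\|(n)$. On the successor frame, let $p_t(n)$ be $1$ if $\tau(n)=t$ and $0$ otherwise, and put
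\[
a(n)=\frac1{n+2},\qquad c(n)=a(n+N),\qquad d(n)=a(n+N-1).
\]
Since $d(0)<1$, it suffices to show that $\Phi$ and $\Phi^+$ are valid in this model. The conjuncts not involving $D$, $U$, or $U^+$ clearly are.

For $d\to D$, let $g_k(n)$ be $d(n)$ if the column of $n$ is at least $k$, and $0$ otherwise. We claim that $g_k\le F(g_{k+1},g_k)$ for $k<N$. Let $n$ have column at least $k$, and let $m$ be in the next row. If $m<n+N$, then $a(m)\ge d(n)$. If $m\ge n+N$, then $F_{\tau(n)}(g_{k+1},g_k)$ has value $1$ at $m$. Indeed, the column of $m$ is at least $k$, all later positions in its row have column at least $k+1$, and either $m$ itself has column at least $k+1$, or $m=n+N$ and $q_{\tau(n)}(m)=1$. This proves the claim. It follows that $g_{k+1}\le D$ implies $g_k\le\nu Y.F(D,Y)=D$. As $g_N=0$, we obtain $d=g_0\le D$.

Now let $h_k(n)$ be $c(n)$ if the column of $n$ is less than $k$, and $1$ otherwise. Fix $k<N$, and write $G$ and $G^+$ for $G(h_k,h_{k+1})$ and $G^+(h_k,h_{k+1})$. Let $n$ have column at most $k$, and put $m=n+N$. Then $h_{k+1}(m)=c(m)<d(m)$, so
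\[
G(m)\le a(m)=c(n),\qquad G^+(m)\le\max(c(m),a(m))=c(n).
\]
For $m'<m$ in the row of $m$, we have $e(m')=0$ and $h_k(m')=h_{k+1}(m')=c(m')\le c(n)$, so
\[
G(m')\le G(m'+1),\qquad G^+(m')\le\max(c(n),G^+(m'+1)).
\]
Hence $\Next_\dmd(G)\le h_{k+1}$ and $\Next_\dmd(G^+)\le h_{k+1}$. It follows that $U\le h_k$ implies $U=\mu Y.\Next_\dmd(G(U,Y))\le h_{k+1}$, and likewise for $U^+$. As $h_0=1$ and $h_N=c$, we obtain $U\le c$ and $U^+\le c$. Since $c<d$ everywhere, both $U\to c$ and $(d\to U^+)\to d$ are valid.
\end{proof}

\subsection{From Countermodels to Tilings}

The converse takes three steps. Lemma~\ref{l:linear} replaces a countermodel by a product model over the successor frame. Lemmas~\ref{l:rankchain} and~\ref{l:rankgeneral} extract links between the rows of this model, together with two ordinal ranks. Lemma~\ref{l:core}, which we prove first, shows that these data yield a solution.

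Let $\tau\colon\N\to T$ satisfy $(\tau(n),\tau(n+1))\in\Hor$ for all $n$, and $\tau(n)\in\End$ for infinitely many $n$. Cutting after each position labelled in $\End$ divides $\N$ into finite rows $I_0,I_1,\dots$. A \emph{ranking} of $\tau$ consists of a map $f\colon\N\to\N$ sending each $I_i$ into $I_{i+1}$, and maps $\rho,\sigma$ from $\N$ to the ordinals, such that for all $n\in I_i$ and $m\in I_{i+1}$:
\begin{enumerate}
\item[(R1)] $\rho(f(n))\le\rho(n)$, and $\rho(m)<\rho(n)$ if $m>f(n)$;
\item[(R2)] $\sigma(f(n))\le\sigma(n)$, and $\sigma(m)<\sigma(n)$ if $m<f(n)$;
\item[(R3)] $\rho(f(n))<\rho(n)$ if $(\tau(n),\tau(f(n)))\notin\Ver$.
\end{enumerate}

\begin{lem}\label{l:core}
If some such $\tau$ has a ranking, then $\cT$ has a solution.
\end{lem}
\begin{proof}
Call a position \emph{new} if it is not in the image of $f$. Let $m$ be new and let $n$ lie in an earlier row. Iterating $f$ from $n$, we reach a position $n'$ in the row preceding that of $m$, with $\rho(n')\le\rho(n)$ and $\sigma(n')\le\sigma(n)$. Since $m\ne f(n')$, either $\rho(m)<\rho(n)$ or $\sigma(m)<\sigma(n)$. But every infinite sequence of pairs of ordinals has a term that is componentwise below or equal to a later term. So only finitely many rows contain new positions.

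Hence $f$ maps $I_i$ onto $I_{i+1}$ for all large $i$. The lengths of the rows are then eventually equal to some $N$, and from that point on $f$ is a bijection between consecutive rows. Along each of the $N$ resulting orbits, $\rho$ is non-increasing and so eventually constant. Thus $\rho(f(n))=\rho(n)$ for all large $n$. By (R1), $\rho$ is therefore strictly decreasing within each sufficiently late row. As $f$ preserves $\rho$, it preserves the order of these rows, so $f(n)=n+N$ for all large $n$. By (R3), deleting finitely many initial rows from $\tau$ leaves a solution.
\end{proof}

A \emph{linear-time model} is a product model over the successor frame whose preorder of levels has a least element $o$. We write $u\Vdash_nB$ for $(n,u)\Vdash B$. The model \emph{realizes} $B$ if $o\Vdash_nB$ for all $n$, and $o\nVdash_0d$.

\begin{lem}\label{l:linear}
If $A_\cT\notin\mu\lgc{IK}$, then some linear-time model realizes $\Phi$. If $A^+_\cT\notin\mu\lgc{GK^F}$, then some linear-time model whose levels form a chain realizes $\Phi^+$.
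\end{lem}
\begin{proof}
A \emph{path} in an $\lgc{IK}$-model $M$ is an infinite sequence $u(0),u(1),\dots$ of worlds, each a successor of the previous one. Order paths pointwise. Let $P$ be a set of paths with a least element $o$ such that
\begin{enumerate}
\item[($\dagger$)] if $u\in P$ and $u(n)\le x$, then $x=u'(n)$ for some $u'\ge u$ in $P$.
\end{enumerate}
Define a linear-time model on $\N\times P$ by pulling back the valuation along $\pi(n,u)=u(n)$. The map $\pi^{-1}$ preserves unions and intersections and, by ($\dagger$), implication. For upward closed $S$ we also have $\pi^{-1}(\Box S)\subseteq\Box\pi^{-1}(S)$ and $\dmd\pi^{-1}(S)\subseteq\pi^{-1}(\dmd S)$.

Call a formula \emph{universal} if its boxes occur only positively and its diamonds only negatively, and \emph{existential} in the opposite case. A simultaneous induction over all valuations shows that $\pi^{-1}\|B\|\subseteq\|B\|$ for universal $B$, and $\|B\|\subseteq\pi^{-1}\|B\|$ for existential $B$. For fixed points, the relevant inclusion passes from each approximant to the next by the induction hypothesis and monotonicity, and is preserved at limits. Both $\Phi$ and $\Phi^+$ are universal.

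Suppose that $M$ refutes $A_\cT$. Then some world forces $\nu Z.(\Phi\land\dmd\top\land\Box Z)$ but not $d$, and so begins a path $o$ along which $\Phi$ is forced. Let $P$ consist of all paths above $o$. Condition ($\dagger$) follows by applying the two confluence conditions forwards and backwards from position $n$. The resulting linear-time model realizes $\Phi$.

If $A^+_\cT\notin\mu\lgc{GK^F}$, then by Lemmas~\ref{l:ls} and~\ref{l:levels} it is refuted in a model $K^L$. As before, we obtain a path $o(n)=(x_n,t_0)$ along which $\Phi^+$ is forced, with $o(0)\nVdash d$. This time let $P$ consist of the paths $n\mapsto(x_n,t)$ for $t\le t_0$ in $L$. This is a chain satisfying ($\dagger$).
\end{proof}

Consider a linear-time model realizing $\Theta$. By \eqref{e:tiles}, at each position $n$ one variable $p_{\tau(n)}$ is forced at all levels, and the other variables $p_t$ are forced at none. Moreover, $\tau$ respects $\Hor$ and divides $\N$ into finite rows $I_0,I_1,\dots$. Let $D_\alpha,U_\alpha,U^+_\alpha$ be the approximants of the outermost fixed points of $D,U,U^+$. Then
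\[
D_{\beta+1}=F(D_\beta,D_{\beta+1}),\quad U_{\beta+1}=\Next_\dmd(G(U_\beta,U_{\beta+1})),\quad U^+_{\beta+1}=\Next_\dmd(G^+(U^+_\beta,U^+_{\beta+1})).
\]

\begin{lem}\label{l:D}
Let $n\in I_i$ and $l\in I_{i+1}$, and suppose that $w\Vdash_nD_\alpha$ and $w\nVdash_la$. Then for some $\beta<\alpha$:
\begin{enumerate}[\em(1)]
\item $w\Vdash_ld\to D_{\beta+1}$;
\item $w\Vdash_md\to D_\beta$ for all $m>l$ in $I_{i+1}$;
\item $w\Vdash_ld\to D_\beta$ if $(\tau(n),\tau(l))\notin\Ver$.
\end{enumerate}
\end{lem}
\begin{proof}
By ($\star$), $w\Vdash_nF(D_\beta,D_{\beta+1})$ for some $\beta<\alpha$. Hence $w\Vdash_lF_{\tau(n)}(D_\beta,D_{\beta+1})$, and the three conjuncts of this formula give the three assertions.
\end{proof}

\begin{lem}\label{l:rankchain}
If a linear-time model whose levels form a chain realizes $\Phi^+$, then $\tau$ has a ranking.
\end{lem}
\begin{proof}
By the conjunct $\dmd d\to d$, we have $o\nVdash_nd$ for all $n$, and so $o\nVdash_nd\to U^+$. We may therefore define
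\[
\rho(n)=\min\{\alpha\mid o\Vdash_nd\to D_\alpha\},\qquad\sigma(n)=\min\{\alpha\mid o\nVdash_nd\to U^+_\alpha\}.
\]
Fix $n\in I_i$, and choose a level $w$ with $w\Vdash_nd$ and $w\nVdash_nU^+_{\sigma(n)}$. By ($\star$), there is $\gamma<\sigma(n)$ such that $w$ does not force $G^+=G^+(U^+_\gamma,U^+_{\gamma+1})$ at the first position of $I_{i+1}$. Whenever $w\nVdash_mG^+$, we have $w\nVdash_md\to U^+_{\gamma+1}$. If in addition $w\Vdash_ma$, then $w\nVdash_md\to U^+_\gamma$, the position $m$ is not last in its row, and $w\nVdash_{m+1}G^+$. So there is a first position $f(n)\in I_{i+1}$ at which $w$ does not force $a$, and
\[
w\nVdash_{f(n)}d\to U^+_{\gamma+1},\qquad w\nVdash_md\to U^+_\gamma\quad\text{for all $m<f(n)$ in $I_{i+1}$.}
\]
These implications also fail at $o$. Since $\gamma+1\le\sigma(n)$, (R2) follows.

Next, $w\Vdash_nD_{\rho(n)}$, so Lemma~\ref{l:D} applies with $\alpha=\rho(n)$ and $l=f(n)$. By \eqref{e:d}, $w\nVdash_md$ for all $m\ge f(n)$. As the levels form a chain, every level forcing $d$ at such an $m$ lies above $w$. So the implications supplied by Lemma~\ref{l:D} are forced at $o$ as well, which gives (R1) and (R3).
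\end{proof}

For arbitrary preorders, the last step fails: the witnesses $w$ for different positions may lie in unrelated parts of the model. The nested implications in $G$ allow us to choose all the witnesses along one increasing sequence of levels.

\begin{lem}\label{l:rankgeneral}
If a linear-time model realizes $\Phi$, then $\tau$ has a ranking.
\end{lem}
\begin{proof}
We construct levels $o=u_0\le u_1\le\cdots$ such that $u_i$ does not force $d$ at the first position of $I_i$. Given $u_i$, define for $n\in I_i$
\[
\rho(n)=\min\{\alpha\mid u_i\Vdash_nd\to D_\alpha\},\qquad\sigma(n)=\min\{\alpha\mid u_i\Vdash_nU_\alpha\to c\}.
\]
These exist because of the conjuncts $d\to D$ and $U\to c$. By induction on $\alpha$, the set of levels forcing $U_\alpha$ is the same at all positions of a row. Together with $\dmd c\to c$, this shows that $\sigma$ is non-decreasing along $I_i$.

Taking the positions $n\in I_i$ from left to right, we choose a non-decreasing sequence of levels $w_n\ge u_i$, positions $f(n)\in I_{i+1}$, and ordinals $\gamma_n<\sigma(n)$ such that:
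\begin{enumerate}[(i)]
\item $w_n\Vdash_nd$ and $w_n\nVdash_{f(n)}a$;
\item $w_n\Vdash_{f(n)}U_{\gamma_n+1}\to c$, and $w_n\Vdash_mU_{\gamma_n}\to c$ for all $m<f(n)$ in $I_{i+1}$.
\end{enumerate}
Let $w$ be $u_i$ if $n$ is the first position of $I_i$, and $w_{n-1}$ otherwise. There are two cases.

Suppose that $w\Vdash_nc$. Then $w\Vdash_nd$, so $n$ is not the first position. Put $w_n=w_{n-1}$, $f(n)=f(n-1)$, and $\gamma_n=\gamma_{n-1}$. Conditions (i) and (ii) hold, and $\gamma_n<\sigma(n-1)\le\sigma(n)$.

Suppose that $w\nVdash_nc$. By the conjunct $(d\to c)\to c$, some $w'\ge w$ forces $d$ but not $c$ at $n$. Then $w'\nVdash_nU_{\sigma(n)}$. By ($\star$), there is $\gamma_n<\sigma(n)$ such that $w'$ does not force $G=G(U_{\gamma_n},U_{\gamma_n+1})$ at the first position of $I_{i+1}$. Whenever $z\nVdash_mG$, there is a level $z'\ge z$ for which one of the following holds:
\begin{enumerate}[(a)]
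\item $z'\Vdash_mU_{\gamma_n+1}\to c$ and $z'\nVdash_ma$;
\item $m$ is not last in its row, $z'\Vdash_mU_{\gamma_n}\to c$, and $z'\nVdash_{m+1}G$.
\end{enumerate}
Starting with $w'$, move along $I_{i+1}$ using (b) until (a) applies, as it must by the end of the row. Let $f(n)$ be this position and $w_n$ the level provided by (a). Conditions (i) and (ii) follow by persistence.

Now let $u_{i+1}$ be $w_n$ for the last position $n$ of $I_i$. By (i) and the conjunct $d\to\All(a)$, it does not force $d$ at the first position of $I_{i+1}$, so the construction continues.

For each $n\in I_i$, the implications in (ii) persist to $u_{i+1}$, which gives (R2). Also, $w_n\ge u_i$ and $w_n\Vdash_nd$, so $w_n\Vdash_nD_{\rho(n)}$. Lemma~\ref{l:D} therefore applies to $w_n$ with $\alpha=\rho(n)$ and $l=f(n)$. The resulting implications persist to $u_{i+1}$, which gives (R1) and (R3).
\end{proof}

Combining Lemmas~\ref{l:core}, \ref{l:linear}, \ref{l:rankchain}, and~\ref{l:rankgeneral}, we obtain:

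\begin{thm}\label{t:hard}
If $\cT$ has no solution, then $A_\cT\in\mu\lgc{IK}$ and $A^+_\cT\in\mu\lgc{GK^F}$. \qed
\end{thm}

\subsection{Consequences}

\begin{thm}\label{t:lower}
Every set of formulas $\Lambda$ with $\mu\lgc{IK}\subseteq\Lambda\subseteq\mu\lgc{Lin}$ is $\Pi^0_1$-hard, even when restricted to formulas of alternation depth two. If $\mu\lgc{GK^F}\subseteq\Lambda$, then these formulas may also be required to be strictly positive.
\end{thm}
\begin{proof}
By Theorems~\ref{t:easy} and~\ref{t:hard}, $A_\cT\in\Lambda$ iff $\cT$ has no solution. If $\mu\lgc{GK^F}\subseteq\Lambda$, then the same holds for $A^+_\cT$.
\end{proof}

\begin{cor}\label{c:noaxioms}
The formulas valid in any one of the following classes do not form a recursively enumerable set:
\begin{enumerate}[\em(1)]
\item all Kripke models, all crisp Kripke models, or all Kripke models on the successor frame;
\item all $\lgc{IK}$-models, all product models, or all product models over the successor frame;
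\item all locally linear $\lgc{IK}$-models, i.e., those in which any two worlds above a common world are comparable.
\end{enumerate}
In particular, each of these logics is undecidable and has no recursive axiomatization.
\end{cor}
\begin{proof}
By Lemmas~\ref{l:ls} and~\ref{l:levels}, each of these logics lies between $\mu\lgc{IK}$ and $\mu\lgc{Lin}$. No $\Pi^0_1$-hard set is recursively enumerable.
\end{proof}

The proof of Theorem~\ref{t:easy} uses only that the values of $a$ decrease strictly and are less than $1$. So (1) also holds when $[0,1]$ is replaced by any closed subset containing $0$, $1$, and an infinite decreasing sequence.

\section{The Upper Bound}\label{s:upper}

We now show that refutability in $\mu\lgc{GK}$ is recursively enumerable. We first describe countermodels by local conditions on ordinal signatures, in the manner of Streett and Emerson~\cite{SE89}. A well-quasi-ordering argument, modelled on that of Kozen~\cite{Koz88}, then selects finitely many worlds. Each of these still has infinitely many levels, and the last step gives them a finite description.

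\subsection{Annotations}

Fix a formula $A$ in which distinct binders bind distinct variables $X_1,\dots,X_k$, none of which occurs free. Number them so that $i<j$ whenever the binder of $X_j$ lies inside that of $X_i$, and let $A_i$ be the body of the binder of $X_i$. In this section, ``subformula'' means an occurrence of a subformula in $A$.

The \emph{claim} of a subformula is that it is true, if it is negative, and that it is false, if it is positive. In particular, the claim of $A$ is that $A$ is false. We classify subformulas and bound variables as follows:
\begin{center}
\begin{tabular}{lll}
&negative&positive\\\hline
\emph{conjunctive} subformulas&$B\land C$&$B\lor C$\\
\emph{disjunctive} subformulas&$B\lor C$&$B\land C$\\
\emph{$\forall$-subformulas}&$\Box B$&$\dmd B$\\
\emph{$\exists$-subformulas}&$\dmd B$&$\Box B$\\
binders of \emph{critical} variables&$\mu X.B$&$\nu X.B$
\end{tabular}
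\end{center}
We write $B'$, or $B'$ and $B''$, for the immediate subformulas of $B$. In a product model whose levels form a chain, persistence gives
\begin{equation}\label{e:imp}
(x,u)\Vdash B\to C\quad\text{iff}\quad(x,u)\Vdash C,\ \text{ or for all levels $v$, $(x,v)\nVdash B$ or $(x,v)\Vdash C$.}
\end{equation}
The point of \eqref{e:imp} is that its right-hand side does not mention the order.

Let $\Omega$ be a well-ordered set. Order $\Omega^k$ lexicographically and add a greatest element $\infty$, obtaining a well-ordered set $S$. Write $s\ge_is'$ if either $s=\infty$, or both are tuples and the first $i$ components of $s$ are lexicographically at least those of $s'$. Define $s>_is'$ in the same way, with a strict comparison of tuples. A \emph{profile} is a map from subformulas to $S$. A set $\cC$ of profiles is \emph{coherent} if for all $v\in\cC$ and all subformulas $B$:
\begin{enumerate}
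\item[(C1)] $v(B)=\infty$ if $B$ is a negative $\bot$ or a positive $\top$; and no free variable of $A$ has both a positive and a negative occurrence at which $v$ is less than $\infty$.
\item[(C2)] $v(B)\ge\max(v(B'),v(B''))$ if $B$ is conjunctive, and $v(B)\ge\min(v(B'),v(B''))$ if $B$ is disjunctive.
\item[(C3)] If $B=B'\to B''$ is negative, then either $v(B)\ge v(B'')$, or $v(B)\ge\min(w(B'),w(B''))$ for all $w\in\cC$.
\item[(C4)] If $B=B'\to B''$ is positive, then $v(B)\ge v(B'')$, and $v(B)\ge\max(w(B'),w(B''))$ for some $w\in\cC$.
\item[(C5)] If $B$ is $X_i$ or its binder, then $v(B)\ge_{i-1}v(A_i)$. If $B$ is $X_i$ and $X_i$ is critical, then $v(B)>_iv(A_i)$.
\end{enumerate}
We use three relations between profiles:
\begin{center}
\begin{tabular}{rcl}
$v\le w$&iff&$v(B)\le w(B)$ for all $B$;\\
$v\preceq w$&iff&$v(B)\ge w(B)$ for negative $B$, and $v(B)\le w(B)$ for positive $B$;\\
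$v\rhd w$&iff&$v(B)\ge w(B')$ for all $\forall$-subformulas $B$.
\end{tabular}
\end{center}
Under $\preceq$, profiles form a lattice whose operations $\sqcup$ and $\sqcap$ take a maximum or minimum in each coordinate. A modal subformula has the same polarity as its immediate subformula. Hence
\begin{equation}\label{e:lattice}
v_1\rhd w_1\ \text{and}\ v_2\rhd w_2\quad\text{imply}\quad v_1\sqcup v_2\rhd w_1\sqcup w_2\ \text{ and }\ v_1\sqcap v_2\rhd w_1\sqcap w_2.
\end{equation}

An \emph{annotation} consists of a countable crisp frame $\langle W,R\rangle$, a countable chain $L$, and profiles $v_{x,u}$ (over some $\Omega$) for $x\in W$ and $u\in L$, such that:
\begin{enumerate}
\item[(A1)] each set $\cC_x=\{v_{x,u}\mid u\in L\}$ is coherent;
\item[(A2)] $v_{x,u}\preceq v_{x,u'}$ if $u\le u'$, and $v_{x,u}\rhd v_{y,u}$ if $Rxy$;
\item[(A3)] if $B$ is an $\exists$-subformula and $v_{x,u}(B)<\infty$, then $v_{x,u}(B)\ge v_{y,u}(B')$ for some $y$ with $Rxy$;
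\item[(A4)] $v_{x,u}(A)<\infty$ for some $x$ and $u$.
\end{enumerate}

\begin{lem}\label{l:annotation}
$A\notin\mu\lgc{GK}$ iff there exists an annotation.
\end{lem}
\begin{proof}
Suppose that $A\notin\mu\lgc{GK}$, take a product model as in Lemma~\ref{l:product}, and let $\Omega=\omega_1$. For $\alpha\in\Omega^k$, define a valuation $V_\alpha$ by interpreting $X_1,\dots,X_k$ in turn. A critical $X_i$ denotes the $\alpha_i$th approximant of its binder, and any other $X_i$ denotes the value of its binder. Thus $V_\alpha(X_i)$ depends only on $\alpha_1,\dots,\alpha_i$. Let $v_{x,u}(B)$ be the least $\alpha$ such that the claim of $B$ is correct at $(x,u)$ under $V_\alpha$, and $\infty$ if there is none.

Conditions (C1)--(C4) and (A2)--(A4) follow from persistence and the truth conditions under each $V_\alpha$, using \eqref{e:imp} for implication. Consider (C5). If $X_i$ is not critical, then $X_i$, its binder, and $A_i$ have the same polarity and the same value under each $V_\alpha$. Suppose that $X_i$ is critical and that $v_{x,u}(B)=\alpha<\infty$. If $B$ is the binder, then the claim of $A_i$ is correct at $(x,u)$ for the tuple $(\alpha_1,\dots,\alpha_{i-1},\beta,0,\dots,0)$, where $\beta$ is a countable stage at which the approximants have become constant. If $B$ is $X_i$, then by ($\star$) the same holds for some $\beta<\alpha_i$. This proves (C5).

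Conversely, suppose that an annotation is given. Make a free variable true at $(x,u)$ iff $v_{x,u}$ is less than $\infty$ at one of its negative occurrences. By (A2), this defines a product model. Using \eqref{e:imp} and pushing negations inwards, express the claim of $A$ by a formula of the classical $\mu$-calculus on $W\times L$, with modalities for the successor relation and for the relation of having the same first coordinate. The classical fixed points agree with the intended ones, since all approximants of the original subformulas are upward closed. In the resulting formula, the critical variables are exactly those bound by $\mu$.

A classical formula holds iff Verifier has a winning strategy in its evaluation game, where she wins an infinite play iff the outermost variable unfolded infinitely often is bound by $\nu$ (see, e.g.,~\cite{BW18}). Start from the position given by (A4), and let Verifier make the choices supplied by (C2)--(C4) and (A3). Every position $((x,u),B)$ reached then has $v_{x,u}(B)<\infty$, so she wins all finite plays by (C1). In an infinite play, let $X_i$ be the outermost variable unfolded infinitely often. Eventually the play stays inside $A_i$ and meets no $X_j$ with $j<i$. If $X_i$ were critical, then from that point on the first $i$ components of $v_{x,u}(B)$ would never increase lexicographically, and by (C5) would decrease infinitely often. This is impossible, so Verifier wins. Hence $A$ is refuted, and Lemma~\ref{l:product} applies.
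\end{proof}

\subsection{Quasimodels}

For sets of profiles, write $\cC\rightsquigarrow\cC'$ if each $v\in\cC$ has some $w\in\cC'$ with $v\rhd w$, and each $w\in\cC'$ has some $v\in\cC$ with $v\rhd w$. A \emph{quasimodel} is a finite set $\cQ$ of non-empty countable coherent $\preceq$-chains of profiles such that:
\begin{enumerate}
\item[(Q1)] $v(A)<\infty$ for some $v\in\cC\in\cQ$;
\item[(Q2)] if $v\in\cC\in\cQ$ and $B$ is an $\exists$-subformula with $v(B)<\infty$, then there are $w\in\cC'\in\cQ$ with $\cC\rightsquigarrow\cC'$, $v\rhd w$, and $v(B)\ge w(B')$.
\end{enumerate}
The next proof follows the unwinding of temporal quasimodels in~\cite{ADFM}, with \eqref{e:lattice} keeping the levels linearly ordered.

\begin{lem}\label{l:unwind}
If there exists a quasimodel, then there exists an annotation.
\end{lem}
\begin{proof}
We construct an increasing sequence of finite stages. Each consists of a finite tree $\langle W,R\rangle$, a label $\cC_x\in\cQ$ for each node, a finite chain $L$, and profiles $v_{x,u}\in\cC_x$ satisfying (A2), where $\cC_x\rightsquigarrow\cC_y$ whenever $Rxy$. The first stage has one node and one level, with the profile given by (Q1). There are two ways of extending a stage.

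\emph{Adding a level.} Given a node $x$ and $w\in\cC_x$, we add a level whose profile at $x$ is $w$. Moving outwards from $x$ in the tree and using both halves of the definition of $\rightsquigarrow$, choose $w_y\in\cC_y$ for all nodes $y$ so that $w_x=w$ and $w_y\rhd w_z$ whenever $Ryz$. Insert a new level $u$ above those $u'$ with $v_{x,u'}\preceq w$ and below all others. Let $u^-$ and $u^+$ be its lower and upper neighbours, and put
\[
v_{y,u}=(w_y\sqcup v_{y,u^-})\sqcap v_{y,u^+},
\]
omitting the term for a missing neighbour. Since the labels are chains, $v_{y,u}\in\cC_y$ and $v_{x,u}=w$. The new profile lies between those of its neighbours, and by \eqref{e:lattice}, condition (A2) is preserved.

\emph{Adding a node.} Given $x$, $u$, and an $\exists$-subformula $B$ with $v_{x,u}(B)<\infty$, take $w\in\cC'$ as in (Q2), and add a child $y$ of $x$ labelled $\cC'$. Choose $w_t\in\cC'$ with $v_{x,t}\rhd w_t$ for each $t\in L$, taking $w_u=w$. Let $v_{y,t}$ be the join of $\{w_s\mid u\le s\le t\}$ if $t\ge u$, and the meet of $\{w_s\mid t\le s\le u\}$ if $t\le u$. These profiles belong to $\cC'$ and increase with $t$. The corresponding join or meet of the $v_{x,s}$ is $v_{x,t}$, so $v_{x,t}\rhd v_{y,t}$ by \eqref{e:lattice}. Moreover, $v_{y,u}=w$, so $y$ is a witness for (A3).

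Each stage gives rise to countably many tasks of these two kinds, so we can arrange to perform every task eventually. In the union, the set of profiles at each node is exactly its label. Hence the union is an annotation.
\end{proof}

Call a quasimodel \emph{tame} if $\Omega$ is $\N^3$, ordered lexicographically, and each member of the quasimodel is the union of the ranges of finitely many sequences $(v_n)_{n\in\N}$ of the following kind. For each $B$, either $v_n(B)=\infty$ for all $n$, or each of the $k$ components of $v_n(B)$ is given by an expression $(b,0,0)$ or $(b,n,b')$, with $b,b'\in\N$ independent of $n$. A tame quasimodel thus has a finite description.

We need the following standard facts about well-quasi-orders, or wqos (see, e.g.,~\cite{GHKKS20}). Finite products of wqos are wqos. Every subset of a wqo has a finite subset with the same upward closure, and is a finite union of directed sets. Finally, by Higman's lemma, the finite subsets of a wqo are well-quasi-ordered by inclusion of their downward closures.

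\begin{lem}\label{l:tame}
If there exists an annotation, then there exists a tame quasimodel.
\end{lem}
\begin{proof}
Under $\le$, the profiles form a finite power of the well-order $S$, and hence a wqo. Let $\up$ and $\dn$ denote upward and downward closure in this order, and define
\[
\cC_1\sqsubseteq\cC_2\quad\text{iff}\quad\cC_1\subseteq\dn\cC_2\ \text{ and }\ \cC_2\subseteq\up\cC_1.
\]
The relation $v\rhd w$ is preserved when $v$ is increased or $w$ is decreased with respect to $\le$. Consequently:
\begin{enumerate}[(a)]
\item If $\cC'$ provides a witness in (Q1) or in an instance of (Q2), then so does any $\cC''\sqsubseteq\cC'$.
\item If $\cC\rightsquigarrow\cC'$ and $\cC^\circ\subseteq\cC\subseteq\dn\cC^\circ$, then $\cC^\circ\rightsquigarrow\cC'$.
\end{enumerate}

\emph{Step 1: finitely many chains.} A directed downward closed set of profiles is a product of initial segments of $S$. The initial segments are well-ordered by inclusion, so these sets form a wqo under inclusion. Every downward closed set is a finite union of them, so by Higman's lemma all downward closed sets form a wqo under inclusion. Now $\cC_1\sqsubseteq\cC_2$ says that $\dn\cC_1\subseteq\dn\cC_2$ and that the complement of $\up\cC_1$ is included in that of $\up\cC_2$. Hence $\sqsubseteq$ is a wqo.

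The family of all sets $\cC_x$ from the annotation satisfies every requirement on a quasimodel except possibly finiteness. Choose a finite subfamily $\cQ$ such that each $\cC_x$ lies $\sqsubseteq$-above a member of $\cQ$. By (a), $\cQ$ is a quasimodel.

\emph{Step 2: finitely many sequences.} Replacing each $\cC\in\cQ$ by a subset $\cC^\circ$ with the same upward and downward closures gives another quasimodel. Conditions (Q1) and (Q2) follow from (a) and (b). Coherence is preserved because its only existential requirement, in (C4), remains true when $w$ is decreased.

Each $\cC\in\cQ$ is a finite union of countable directed sets, and each of these has a cofinal non-decreasing sequence. Take these sequences, together with constant sequences for the finitely many minimal elements of $\cC$. Their ranges form a suitable $\cC^\circ$. This remains true if all the sequences are restricted to any infinite set of indices.

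\emph{Step 3: a finite description.} Restricting the indices, we may assume for each sequence $(v_n)$ and subformula $B$ that $v_n(B)$ is always or never $\infty$. The components of the remaining coordinates form a finite list of sequences $g$ of elements of $\Omega$, which we may take to be ordinals. We may also assume that each $g$ is constant or strictly increasing. Put $\lambda(g)=\sup_ng(n)$. By further restriction and renumbering, we arrange successively that for all $g,g'$ in the list:
\begin{enumerate}[(i)]
\item which of $<$, $=$, $>$ holds between $g(n)$ and $g'(n)$ is independent of $n$;
\item if $\lambda(g)<\lambda(g')$, then $\lambda(g)<g'(0)$;
\item if $g,g'$ are strictly increasing and $\lambda(g)=\lambda(g')$, then $g(n)<g'(n+1)$ for all $n$.
\end{enumerate}
Let the \emph{key} of $g$ be $(\lambda(g),0)$ if $g$ is strictly increasing, and $(\lambda(g),1)$ if it is constant. Let $b(g)$ be the number of lexicographically smaller keys. Let $b'(g)$ be the number of sequences $g'$ with the same key and $g'(0)<g(0)$. Send $g(n)$ to $(b(g),n,b'(g))$ if $g$ is strictly increasing, and to $(b(g),0,0)$ if it is constant. By (i)--(iii), this is a well-defined order embedding into $\N^3$ of the set of all ordinals that occur. The definition of a quasimodel refers only to comparisons between these ordinals, so the image is a tame quasimodel.
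\end{proof}

Lemmas~\ref{l:annotation}--\ref{l:tame} now yield:

\begin{thm}\label{t:tame}
$A\notin\mu\lgc{GK}$ iff there exists a tame quasimodel for $A$. \qed
\end{thm}

\subsection{Consequences}

\begin{thm}\label{t:main}
The validity problems for $\mu\lgc{GK}$ and $\mu\lgc{GK^F}$ are $\Pi^0_1$-complete. The same holds for their restrictions to strictly positive formulas of alternation depth two.
\end{thm}
\begin{proof}
Hardness is given by Theorem~\ref{t:lower}. For the upper bound, consider a finite description of a candidate tame quasimodel. A quantifier over one of its sets of profiles amounts to a finite choice of sequence and a quantifier over $n\in\N$. A comparison between values of profiles is a Boolean combination of comparisons between such indices and fixed numerals. So the assertion that the candidate is a quasimodel can be written effectively as a sentence of the decidable first-order theory of $\langle\N,<\rangle$. By Theorem~\ref{t:tame}, the complement of $\mu\lgc{GK}$ is recursively enumerable.

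For fuzzy frames, let $r$ be a fresh variable. Obtain $A^r$ from $A$ by recursively replacing $\Box B$ with $\Box(r\to B^r)$ and $\dmd B$ with $\dmd(r\land B^r)$. We claim that $A\in\mu\lgc{GK^F}$ iff $A^r\in\mu\lgc{GK}$. Given a crisp model, setting $R'xy=\min(Rxy,V(r)(y))$ yields a model in which $A$ takes the values previously taken by $A^r$. Conversely, given any Kripke model $\langle W,R,V\rangle$, define a crisp model on $W^2$ in which the successors of $(x,y)$ are all pairs $(y,z)$. At $(x,y)$, give $r$ the value $Rxy$ and every other variable its value at $y$. By induction on formulas and approximants, $\|B^r\|(x,y)=\|B\|(y)$ for every $B$ not containing $r$. This proves the claim.
\end{proof}

\section{Discussion}

We have determined the complexity of the G\"odel modal $\mu$-calculus over crisp and fuzzy frames, and shown that neither it nor its intuitionistic counterpart over $\lgc{IK}$ is recursively axiomatizable. We close by relating these results to known calculi and logics, and listing some questions that remain.

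\subsection{Related Proof Systems}

Corollary~\ref{c:noaxioms} applies to every calculus whose proofs are finite objects that can be checked by an algorithm. No such extension of the sequent of relations or hypersequent calculi of~\cite{MO11}, with or without cut, is sound and complete for the full fixed point language. Nor is any cyclic proof system with a decidable correctness condition.

In particular, Walukiewicz's completeness theorem~\cite{Wal00} has no analogue for these logics. The Hilbert systems obtained by adding Kozen's axioms and rules to $\lgc{IK}$ or to G\"odel modal logic are incomplete for both the birelational and the real-valued semantics. They therefore prove strictly fewer theorems than any complete non-wellfounded calculus. Given the completeness results sketched in~\cite{Pac26}, this answers Pacheco's question negatively in these two cases. Our argument does not settle it for $\lgc{CK}$.

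\subsection{Related Logics}

Fixed points can be eliminated from non-modal intuitionistic logic~\cite{GGS16}. Decidability and cyclic calculi are known for the intuitionistic $\mu$-calculus with the Lewis arrow~\cite{AG25} and for the intuitionistic master modality~\cite{Zen26}. These are diamond-free logics, whereas our reduction uses both modalities and, in Lemma~\ref{l:linear}, both confluence conditions. The closest positive result is the PSPACE-completeness of G\"odel linear temporal logic~\cite{ADFM}, whose operators are definable without alternating fixed points. Vidal's non-axiomatizability results~\cite{Vid22} rely on the arithmetic of the {\L}ukasiewicz and product connectives, while in G\"odel logic only the order of the truth values is available.

The strategy of enforcing a grid only from some unspecified point onwards has precedents. Mayr~\cite{May03} exploits the fact that a space-bounded run of a lossy counter machine can be made to stop losing, and Boja\'nczyk, Parys, and Toru\'nczyk~\cite{BPT16} prove MSO+U undecidable by expressing that a sequence of dimensions is ultimately constant. Here that role is played by the two opposed ordinal ranks of Lemma~\ref{l:core}.

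\subsection{Further Work}

The reduction uses one alternation of fixed points, and we do not know whether the alternation-free fragments are decidable. For $\mu\lgc{IK}$ we have proved only a lower bound: the argument of Section~\ref{s:upper} depends on linearity through \eqref{e:imp} and Lemma~\ref{l:unwind}. It would also be interesting to know whether restricting to transitive frames, or to a suitable infinite well-ordered set of truth values, restores decidability.

\end{document}
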